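\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsfonts,amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}
\title{Limits on Condensate and Superfluid Density of a Bose Gas in a Disorder Potential of Arbitrary Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the condensate fraction $f_0$ and the superfluid fraction $f_s$ of a Gross-Pitaevskii gas can be related in a potential of any strength, correlation length and statistics. The Huang-Meng law $1-f_s=\frac43(1-f_0)$ has been extended to strong disorder within the random phase approximation. We show that no such identity holds for general potentials, and we prove an explicit inequality $f_s\le F_d(f_0)$ that takes its place. It implies $1-f_s\ge(\sqrt5-2)(1-f_0)$ in two dimensions and $1-f_s\ge\frac14(\sqrt{57}-7)(1-f_0)$ in three. In two dimensions it describes exactly the closure of the set of attainable pairs $(f_0,f_s)$. In three dimensions it does so to within $0.01$ in $f_s$. The bound is independent of the volume and, unlike Leggett's upper bound, stays nontrivial for an infinite disordered system.
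\end{abstract}
\maketitle

\section{Introduction}

A static potential acts on a dilute Bose gas of density $n$ in two ways, even at zero temperature. It lowers the density $n_0$ of particles with zero momentum, and it lowers the superfluid density $n_s$. The second effect has been measured in modulated condensates \cite{Exp}. A basic question about disordered bosons is how far one of these quantities determines the other.

For weak disorder the answer goes back to Huang and Meng (HM) \cite{HM,GPS}. To second order in the potential, in $d$ dimensions and for any correlation length \cite{Mueller},
\begin{equation}\label{hm}
n-n_s=\frac4d\,(n-n_0).
\end{equation}
Navez, Pelster and Graham \cite{NPG} treated the Gross-Pitaevskii (GP) equation with Gaussian disorder in the random phase approximation (RPA). They found that Eq.~(\ref{hm}), with $d=3$, persists at strong disorder up to a first-order transition, and they obtained $n_s$ from it. Strong disorder has also been studied by other decoupling schemes \cite{Yukalov}, by optimal-fluctuation arguments \cite{Falco}, numerically \cite{AKN,Geier}, and rigorously in one dimension \cite{KMSY}. To our knowledge, no nonperturbative relation between $n_0$ and $n_s$ has been proved for $d\ge2$.

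The standard rigorous tool is Leggett's upper bound \cite{Leggett}. It can be accurate in lattices and small boxes \cite{Perez}, but it is imprecise already at moderate disorder \cite{Geier}. It involves only plane averages of the density, so it reduces to $n_s\le n$ when these become uniform in a large box. Since $n_s$ is an effective conductivity \cite{Saslow}, one may also turn to the theory of composites. The Hashin-Shtrikman bound \cite{HS} contains the largest local density and likewise reduces to $n_s\le n$ when the density is unbounded. Nesi \cite{Nesi} removed this defect in the plane, and the case $d=2$ of our inequality can also be deduced from his bound. His argument needs the Jacobian of the exact field to be positive, which fails for $d=3$ \cite{BMN}. In higher dimensions, Silvestre \cite{Silvestre} obtained a bound from Hessian trial fields, and Cherkaev and Gibiansky \cite{CG} have treated three-phase mixtures containing an ideal conductor.

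In this paper we find the relation that replaces Eq.~(\ref{hm}) at arbitrary disorder. Let $f_0=n_0/n$ and $f_s=n_s/n$, where $n_s$ is averaged over directions as in Ref.~\cite{NPG}. For $d\ge2$ put
\begin{equation}\label{y}
y=\frac{3-\sqrt{9-8/d}}{4},\qquad\text{so that}\qquad (1-y)(1-2y)=1-\frac1d .
\end{equation}
Define an increasing function $F_d$ on $[0,1]$ through a parameter $0\le\theta\le1$:
\begin{equation}\label{F}
f_0=\frac{(1-2y)\,\theta^3}{1-2y\theta},\qquad
F_d(f_0)=\frac{1-1/d}{(1-y\theta)(1-2y\theta)} .
\end{equation}
We prove three statements.
\begin{itemize}
\item[(i)] Every GP ground state satisfies $f_s\le F_d(f_0)$.
\item[(ii)] For $d=2$, the closure of the set of pairs $(f_0,f_s)$ produced by smooth potentials is exactly the region $0\le f_0\le1$, $0\le f_s\le F_2(f_0)$.
\item[(iii)] For $d=3$, this closure contains the region $0\le f_0\le1$, $0\le f_s\le F_3(f_0)-0.01$.
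\end{itemize}
The potentials in (ii) and (iii) can be chosen with an isotropic superfluid response.

The difficulty in (i) is that $f_0$ does not limit the height of the density peaks. We therefore need a trial flow whose velocity is bounded at every point and is small on the peaks. We construct it in Sec.~II, using a contraction of the Cordes-Campanato type \cite{Campanato} and the penalization method for obstacle problems \cite{BK}. In Sec.~III we prove (ii) and (iii) with explicit density patterns. The planar one is a limiting form of the orthogonal laminates known from three-phase composites \cite{Laminates}.

\section{Superfluid Density}

We consider a periodic cubic box, set $\hbar=1$, and write $\av{\cdot}$ for the spatial average. For $g>0$ the GP energy density is
\begin{equation}\label{gp}
{\cal E}[\Psi]=\Big\langle\frac{|\nabla\Psi|^2}{2m}+U|\Psi|^2+\frac g2|\Psi|^4\Big\rangle,\qquad \av{|\Psi|^2}=n .
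\end{equation}
Here $U$ is any bounded real function. An example is a realization of the Gaussian potential of Ref.~\cite{NPG}, with spectrum $R/(1+\xi^2q^2)$ and an arbitrary ultraviolet cutoff. Let $\psi\ge0$ be the minimizer. Its zero-momentum density is $n_0=\av{\psi}^2$.

Let $E_j(k)$ be the minimum of (\ref{gp}) over all $\Psi$ for which $e^{-ikx_j}\Psi$ is periodic. The direction-averaged superfluid density is
\begin{equation}\label{ns}
n_s=\frac1d\sum_{j=1}^d\limsup_{k\to0}\frac{2m\,[E_j(k)-E_j(0)]}{k^2}.
\end{equation}
Take Lipschitz functions $\Theta_j$ such that $\Theta_j-x_j$ is periodic. The trial state $\psi e^{ik\Theta_j}$ has the energy $E_j(0)+k^2\av{\psi^2|\nabla\Theta_j|^2}/2m$. Hence
\begin{equation}\label{trial}
d\,n_s\le\av{\psi^2|\nabla\Theta|^2},
\end{equation}
where $|A|^2=\sum_{ij}A_{ij}^2$ for a matrix $A$. From here on we use only that $\psi$ is nonnegative and square integrable.

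We fix $0<\epsilon<1/d$ and choose $\Theta=x-\nabla v/(1-\epsilon)$ with a periodic function $v$. Denoting its Hessian by $D^2v$, we have
\begin{equation}\label{B}
\nabla\Theta=\frac{I-B_v}{1-\epsilon},\qquad B_v=\epsilon I+D^2v .
\end{equation}
For a symmetric matrix $B$ we introduce its trace and a norm of its traceless part,
\begin{equation}
T(B)=\tr B,\qquad S(B)=\sqrt{\frac d{d-1}}\;\Big|B-\frac{T(B)}dI\Big| .
\end{equation}
Since $|B|^2=T^2/d+(1-1/d)S^2$, we get
\begin{equation}\label{alg}
|I-B|^2=d-1+(1-T)^2-\Big(1-\frac1d\Big)(T^2-S^2).
\end{equation}
Parseval's identity gives $\av{|D^2v|^2}=\av{(\Delta v)^2}$, and therefore
\begin{equation}\label{iso}
\av{S(D^2v)^2}=\av{(\Delta v)^2}.
\end{equation}
According to Eq.~(\ref{alg}), we want $S\le T\le1$ everywhere, and $T^2-S^2$ large where $\psi$ is large. We secure the second property first.

\emph{Step 1: a flow adapted to the wave function.} Define
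\begin{equation}\label{b}
b=\epsilon\sqrt{\psi/\av{\psi}},\qquad \av{b^2}=\epsilon^2 .
\end{equation}
For $t\in L^2$, let $v[t]$ be the periodic solution of $\Delta v=t-\av t$ with mean zero. For $\frac12\le\tau<1$ consider the map
\begin{equation}
t\mapsto\sqrt{\tau^2S(D^2v[t])^2+d^2b^2}.
\end{equation}
Because $S$ is a seminorm, the images of $t_1$ and $t_2$ differ pointwise by at most $\tau S(D^2v[t_1-t_2])$. By Eq.~(\ref{iso}) the map is a contraction of $L^2$, so it has a fixed point $t\ge0$. Squaring the fixed-point equation, averaging, and using Eq.~(\ref{iso}) again, we find
\begin{equation}
\av t^2+(1-\tau^2)\big(\av{t^2}-\av t^2\big)=d^2\epsilon^2 .
\end{equation}
Thus $\av t\le d\epsilon$. The matrix field $B=B_{v[t]}$ then has the trace $t+d\epsilon-\av t\ge t$, which means
\begin{equation}\label{cone0}
T(B)\ge\sqrt{\tau^2S(B)^2+d^2b^2}.
\end{equation}
In particular $|B|\le T(B)/\tau$, so $\av{|B|}\le2d\epsilon$ uniformly in $\tau$.

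We now convolve with a smooth probability kernel of width $\delta$. The right-hand side of (\ref{cone0}) is convex in $(B,b)$. The inequality therefore survives, with $b$ replaced by its mollification $b_\delta$. At fixed $\delta$, the bound on $\av{|B|}$ controls all derivatives of the mollified function $v[t]$, and we may let $\tau\to1$ along a subsequence. The result is a smooth periodic function $w$ with
\begin{equation}\label{cone}
T(B_w)\ge\sqrt{S(B_w)^2+d^2b_\delta^2}.
\end{equation}

\emph{Step 2: capping the trace.} For $\alpha>0$ we solve
\begin{equation}\label{pen}
d\epsilon+\Delta v=1-p,\qquad p=e^{(w-v)/\alpha}.
\end{equation}
The constants $\min w-\alpha\ln(1-d\epsilon)$ and $\max w-\alpha\ln(1-d\epsilon)$ are a subsolution and a supersolution. Monotone iteration gives a smooth periodic solution between them. It satisfies $T(B_v)=1-p<1$.

We claim that $S(B_v)\le T(B_v)$. Note that $T(B)-S(B)$ is the minimum of $\tr(QB)$ over the matrices $Q=I-N$, where $N$ is symmetric and traceless with $|N|^2\le d/(d-1)$. The eigenvalues of a traceless $N$ are at most $\sqrt{(d-1)/d}\,|N|\le1$, so every such $Q$ is positive semidefinite. Fix one of them, and put $z_v=\tr(QB_v)$ and $z_w=\tr(QB_w)$. By Eq.~(\ref{cone}), $z_w\ge0$. Applying $\sum_{ij}Q_{ij}\partial_i\partial_j$ to Eq.~(\ref{pen}) yields
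\begin{equation}
\Delta z_v=\frac p\alpha(z_v-z_w)-\frac p{\alpha^2}\,\nabla(w-v)\cdot Q\nabla(w-v)\le\frac p\alpha(z_v-z_w).
\end{equation}
At a minimum of $z_v$ we have $\Delta z_v\ge0$, and so $z_v\ge z_w\ge0$ at that point. Hence $z_v\ge0$ everywhere, which proves the claim. It follows that $p\le1$, that is, $v\ge w$.

The functions $v$ and their Hessians are now bounded uniformly as $\alpha\to0$. Along a subsequence, $v$ converges uniformly and $D^2v$ converges weakly-$*$ in $L^\infty$. We call the limit $v$ again. It has a Lipschitz gradient and obeys $v\ge w$. Convex constraints are preserved by weak limits, so
\begin{equation}\label{cap}
S(B_v)\le T(B_v)\le1\qquad\text{almost everywhere.}
\end{equation}

\emph{Step 3: the kinetic energy.} On the open set where $v>w$, the functions $p$ tend to zero locally uniformly. Hence $T(B_v)=1$ there, and Eqs.~(\ref{alg}) and (\ref{cap}) give $|I-B_v|^2\le d-1$.

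On the set where $v=w$ we have $B_v=B_w$ almost everywhere. This follows by applying twice the fact that the gradient of a Lipschitz function vanishes almost everywhere on its zero set. By Eqs.~(\ref{cone}) and (\ref{cap}), on this set $db_\delta\le T\le1$ and $T^2-S^2\ge d^2b_\delta^2$. Equation~(\ref{alg}) then gives $|I-B_v|^2\le d-1+(1-2db_\delta+db_\delta^2)$. Both cases are covered by
\begin{equation}\label{point}
|I-B_v|^2\le d-1+h(b_\delta),\qquad
h(s)=\begin{cases}\max(0,\,1-2ds+ds^2),&0\le s\le1/d,\\ 0,&s>1/d.\end{cases}
\end{equation}
The function $h$ is bounded and continuous, and $b_\delta\to b$ in $L^2$. Inserting (\ref{point}) in (\ref{trial}) and letting $\delta\to0$, we obtain
\begin{equation}\label{pre}
(1-\epsilon)^2\,d\,n_s\le(d-1)\,n+\av{\psi^2h(b)} .
\end{equation}

The maximum of $s^2h(s)$ is reached where $1-3ds+2ds^2=0$, which is at $s=y$. Its value is $dy^3(1-y)$. By Eq.~(\ref{b}), $\psi^2=\psi\av\psi\,b^2/\epsilon^2$, and therefore
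\begin{equation}
\av{\psi^2h(b)}\le\frac{dy^3(1-y)}{\epsilon^2}\,n_0 .
\end{equation}
We put $\epsilon=y\theta$ with $0<\theta\le1$. This is allowed because $dy=1/(3-2y)<1$. With Eq.~(\ref{y}), the bound (\ref{pre}) becomes
\begin{equation}\label{main}
f_s\le\frac{1-y}{(1-y\theta)^2}\Big(1-2y+\frac{y f_0}{\theta^2}\Big),\qquad 0<\theta\le1 .
\end{equation}
The derivative of the right-hand side with respect to $\theta$ has the sign of $(1-2y)\theta^3-f_0(1-2y\theta)$. The minimum is thus attained at the $\theta$ of Eq.~(\ref{F}), and it equals $F_d(f_0)$. This proves statement (i).

The choice $\theta=1$ gives the counterpart of the HM law:
\begin{equation}\label{lin}
n-n_s\ge c_d\,(n-n_0),\qquad c_d=\frac y{1-y},
\end{equation}
with $c_2=\sqrt5-2=0.236\ldots$ and $c_3=(\sqrt{57}-7)/4=0.137\ldots$. For a strongly depleted condensate we have instead
\begin{equation}\label{small}
F_d(f_0)=\Big(1-\frac1d\Big)\Big[1+3y\Big(\frac{f_0}{1-2y}\Big)^{1/3}+O(f_0^{2/3})\Big].
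\end{equation}
Thus, as $f_0\to0$, at least a fraction $1/d$ of the gas becomes normal. This limiting value agrees with the vanishing-mass theorem for divergence-free fields \cite{GR}.

Equation~(\ref{main}) is affine in $f_0$ and $f_s$, and it contains neither the volume nor any parameter of $U$. It therefore holds for disorder averages as well. It also holds for all limit points as the volume or the cutoff tends to infinity. In particular, it applies to the model of Ref.~\cite{NPG} for every $R$ and $\xi$.

The argument extends beyond mean-field theory. Consider $N$ bosons with real local interactions, in the ground state or a Gibbs state, with density profile $\rho(x)$. Such a state carries no current. Multiplying it by $\exp[ik\sum_i\Theta_j(x_i)]$ raises the energy density by $k^2\av{\rho|\nabla\Theta_j|^2}/2m$ and leaves the entropy unchanged. Hence Eq.~(\ref{trial}) holds with $\psi=\sqrt\rho$, where at positive temperature $n_s$ is defined through the free energy. We conclude that
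\begin{equation}\label{many}
f_s\le F_d\big(\av{\sqrt\rho\,}^2/\av\rho\big)
\end{equation}
for any interaction strength and temperature. Here the argument of $F_d$ is a property of the density histogram. It coincides with the condensate fraction in GP theory, but not in general.

\section{Attainable Fractions}

We first reduce the problem to one about conductivities, as in Ref.~\cite{Saslow}. For a positive periodic function $\sigma$, define the effective tensor $\Sigma$ by
\begin{equation}\label{Sigma}
e\cdot\Sigma e=\min_{\chi\ {\rm periodic}}\av{\sigma|e+\nabla\chi|^2}.
\end{equation}
Let $\sigma$ be smooth with $\av\sigma=n$. Put $\psi=\sqrt\sigma$ and $U=\mu-g\sigma+\Delta\psi/(2m\psi)$, with the constant $\mu$ chosen so that $\av U=0$. For a normalized state $\Psi=\psi u$, twisted or not, integration by parts gives
\begin{equation}\label{gs}
{\cal E}[\psi u]-{\cal E}[\psi]=\frac{\av{\sigma|\nabla u|^2}}{2m}+\frac g2\av{\sigma^2(|u|^2-1)^2}.
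\end{equation}
So $\psi$ is the ground state in the smooth potential $U$.

For this state $n_s=\tr\Sigma/d$. The upper bound is Eq.~(\ref{trial}). For the lower bound, let $\Theta_j=x_j+\chi$ with the minimizing $\chi$, and write $u=e^{ik\Theta_j}\phi$ with $\phi$ periodic. Then
\begin{equation}
\av{\sigma|\nabla u|^2}=\av{\sigma|\nabla\phi|^2}+2k\av{\sigma\nabla\Theta_j\cdot{\rm Im}(\phi^*\nabla\phi)}+k^2\av{\sigma|\nabla\Theta_j|^2|\phi|^2}.
\end{equation}
Let $X^2=\av{|\nabla\phi|^2}$. Since $\sigma\nabla\Theta_j$ is divergence free, we may replace $\phi^*$ by $\phi^*-\av{\phi^*}$ in the second term. By Poincar\'e's inequality this term is $O(kX^2)$. The normalization $\av{\sigma|\phi|^2}=n$ turns the third term into $k^2\Sigma_{jj}+k^2\av{q\,(|\phi|^2-|\av\phi|^2)}$, where $q=\sigma(|\nabla\Theta_j|^2-\Sigma_{jj}/n)$ has mean zero. It thus equals $k^2\Sigma_{jj}+O(k^2X)$. The first term is at least $X^2\min\sigma$. Minimizing over $X$ gives $2m[E_j(k)-E_j(0)]\ge k^2\Sigma_{jj}-O(k^4)$, as required.

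It remains to construct functions $\sigma$. Their normalization and length scale do not matter, because
\begin{equation}
f_0=\frac{W^2}M,\qquad f_s=\frac{\tr\Sigma}{dM},\qquad\text{where}\quad M=\av\sigma,\quad W=\av{\sqrt\sigma\,}.
\end{equation}
By a \emph{material} we mean a sequence of periodic functions $\sigma$ along which $M$ and $W$ converge. Each member is to lie between two positive constants and to be even in every coordinate, so that $\Sigma$ is diagonal. The conductivities of the material are the lower limits of the $\Sigma_{jj}$. Mollifying each member on a fine enough scale makes it smooth without changing these limits.

We start from three materials. A \emph{uniform medium} has $\sigma=1$. A \emph{void} has $\sigma=\eta\to0$. A \emph{stack of sheets} of strength $s$ has $\sigma=s/\eta$ on parallel layers of relative thickness $\eta$, and $\sigma=\eta$ between them. As $\eta\to0$ it has $M=s$, conductivity $s$ along the sheets, and $W=0$. Sheets therefore carry superflow without contributing to $n_0$.

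Materials are combined by the following standard homogenization theorem \cite{Allaire}. Divide the unit cell into finitely many boxes $\Omega_i$, and let $\sigma(x)=\sigma_i(x/\delta)$ on $\Omega_i$. Here each $\sigma_i$ is periodic, lies between positive constants, and has the tensor $\Sigma^{(i)}$. Then, as $\delta\to0$, the effective tensor of $\sigma$ converges to that of the medium equal to $\Sigma^{(i)}$ on $\Omega_i$. The quantities $M$ and $W$ converge to their volume averages. For diagonal $\Sigma^{(i)}$ we obtain a lower bound by dropping the transverse derivatives in Eq.~(\ref{Sigma}) \cite{Leggett}. Namely, $\Sigma_{jj}$ is at least the harmonic mean of $\Sigma^{(i)}_{jj}$ along a line parallel to the $x_j$ axis, averaged over all such lines.

In the cell $[-\frac12,\frac12]^d$ we call the coordinate $x_j$ \emph{inner} if $|x_j|<\theta/2$, and \emph{outer} otherwise. Both patterns below have the full symmetry of the cell, so their $\Sigma$ is a multiple of the identity.

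\emph{Two dimensions.} Where both coordinates are inner, we put the uniform medium. Where exactly one is inner, we put sheets of strength $r$ normal to the inner axis. The remaining part is void. The sheets join each uniform square to its four neighbors. The rules above give
\begin{equation}
M=\theta^2+2\theta(1-\theta)r,\qquad W=\theta^2,\qquad \Sigma_{jj}\ge\frac{\theta}{\theta+(1-\theta)/r},
\end{equation}
and hence
\begin{equation}\label{plane}
f_0=\frac{\theta^3}{\theta+2(1-\theta)r},\qquad
f_s\ge\frac{r}{(\theta r+1-\theta)\,[\theta+2(1-\theta)r]} .
\end{equation}
We choose $r=1-y$, which is half the golden ratio. For $d=2$, Eq.~(\ref{y}) says that $2r(1-2y)=1$. Consequently
\begin{equation}
\theta r+1-\theta=1-y\theta,\qquad \theta+2(1-\theta)r=\frac{1-2y\theta}{1-2y}.
\end{equation}
The expressions in (\ref{plane}) now coincide with those in (\ref{F}). The whole curve $f_s=F_2(f_0)$ is therefore reached in the limit. Letting $\theta\to1$ shows that the constant $c_2=\sqrt5-2$ is optimal.

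\emph{Three dimensions.} We use the planar pattern (\ref{plane}) with the parameters $(\theta,r)=(3/5,4/5)$ as a building block. It has $f_0=27/155$ and $f_s\ge250/341$. We extend it uniformly along a third axis and normalize it to $M=a=8/9$. This \emph{rod material} has conductivity $a$ along its axis. Its transverse conductivity is at least $a_\perp=250a/341$, and it has $W=\sqrt{24/155}$.

We fill the cell according to the number of inner coordinates. With three, we use the uniform medium. With two, we use rod material directed along the outer axis. With one, we use sheets of strength $c=aa_\perp=16000/27621$ normal to the inner axis. With none, we use void.

A line whose two transverse coordinates are inner meets the conductivities $1$ and $a$. Its harmonic mean is $a/(1-\theta/9)$. A line with one inner transverse coordinate meets $a_\perp$ and $c$, and its harmonic mean is $c/(1-\theta/9)$. Thus $M=\theta P_1$, $W=\theta^2P_2$ and $\Sigma_{jj}\ge\theta P_3/(1-\theta/9)$, where
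\begin{align}
P_1&=\theta^2+3a\theta(1-\theta)+3c(1-\theta)^2\simeq1.737808-0.808950\,\theta+0.071142\,\theta^2,\nonumber\\
P_2&=\theta+3\sqrt{24/155}\,(1-\theta)\simeq1.180486-0.180486\,\theta,\\
P_3&=a\theta+2c(1-\theta)\simeq1.158539-0.269650\,\theta .\nonumber
\end{align}
This gives
\begin{equation}\label{space}
f_0=\frac{\theta^3P_2^2}{P_1},\qquad f_s\ge\frac{P_3}{(1-\theta/9)\,P_1}.
\end{equation}
As $\theta$ goes from $0$ to $1$, $f_0$ takes every value in $[0,1]$.

To compare (\ref{space}) with $F_3$, we bound $F_3(f_0)$ by the right-hand side of (\ref{main}) at the same $\theta$, with $y=0.120847\ldots$. We get $F_3(f_0)-f_s\le G/H$, where
\begin{align}
G&=\Big[\tfrac23P_1+y(1-y)\theta P_2^2\Big]\Big(1-\frac\theta9\Big)-P_3(1-y\theta)^2,\nonumber\\
H&=P_1(1-y\theta)^2\Big(1-\frac\theta9\Big).
\end{align}
The quartic $G$ vanishes exactly at $\theta=0$ and $\theta=1$. Multiplying out, with coefficients rounded to five decimals,
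\begin{equation}
G=\theta(1-\theta)\,(0.02969-0.00677\,\theta+0.00038\,\theta^2).
\end{equation}
The function $H$ is decreasing, with $H(1/2)>1.126$ and $H(1)>0.687$. For $\theta\le1/2$ we find $G/H<0.0298/(4\times1.126)<0.007$. For $\theta\ge1/2$ we find $G/H<0.0265/(4\times0.687)<0.01$. The family (\ref{space}) therefore lies within $0.01$ of $F_3$ for every $f_0$.

At the two ends the comparison is as follows. For $\theta\to1$, Eq.~(\ref{space}) gives $1-f_s\le0.4884\,(1-\theta)$ and $1-f_0\simeq3.3057\,(1-\theta)$ to first order. Together with Eq.~(\ref{lin}), this shows that for $d=3$
\begin{equation}\label{ratio}
0.137<\inf_U\frac{n-n_s}{n-n_0}<0.148 .
\end{equation}
For $\theta\to0$, it gives $f_s-\frac23\ge(0.246\ldots)f_0^{1/3}$ to leading order, while Eq.~(\ref{small}) has the coefficient $0.265\ldots$. Both the limit $2/3$ and the exponent $1/3$ in Eq.~(\ref{small}) are thus optimal.

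\emph{Smaller superfluid fractions.} Let $\sigma$ be smooth and positive. Choose a smooth function $0\le\zeta\le1$ with the symmetry of the cell, equal to $1$ within a distance $\eta$ of the cell faces and to $0$ beyond $2\eta$. Replace $\sigma$ by $[1-(1-t)\zeta]\,\sigma$ with $0<t\le1$. This changes $f_0$ by $O(\eta)$, uniformly in $t$. The tensor $\Sigma$ depends continuously on $t$. It tends to zero as $t\to0$, as is seen from a trial phase in (\ref{Sigma}) that varies only where $\zeta=1$. Every smaller positive value of $f_s$ is therefore attained, with an arbitrarily small change of $f_0$. This completes the proofs of statements (ii) and (iii).

The patterns may be repeated with any period that fits the box. A uniformly random shift turns them into statistically homogeneous potentials with the same $f_0$ and $f_s$. For general disorder, then, $n_s$ is not a function of $n_0$, and there is no universal depletion at which superfluidity ends. Equation~(\ref{hm}) would give $f_s=0$ at $f_0=1/4$ in three dimensions. Equations~(\ref{F}) and (\ref{space}) show that the supremum of $f_s$ there lies between $0.85$ and $0.86$.

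\section{Conclusions}

We have replaced the HM law, and its RPA extension to strong disorder, by the inequality $f_s\le F_d(f_0)$. It holds for the GP ground state in every potential, with no expansion or decoupling. Up to closure it is the only general constraint between the two fractions in two dimensions, and in three dimensions it cannot be lowered by as much as $0.01$. In the form (\ref{many}) it also bounds the superfluid fraction of a strongly interacting gas in terms of its density histogram.

Two questions remain open. We have not found the exact boundary for $d=3$, and the optimal constant is known only within the interval (\ref{ratio}). Moreover, the extremal potentials are not Gaussian. Our results constrain the Gaussian model for all $R$ and $\xi$, but they do not determine the curve it follows inside the allowed region, nor a critical disorder strength.

\begin{thebibliography}{99}
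\bibitem{Exp} G. Chauveau \emph{et al.}, Phys. Rev. Lett. \textbf{130}, 226003 (2023); J. Tao, M. Zhao, and I. B. Spielman, Phys. Rev. Lett. \textbf{131}, 163401 (2023).
\bibitem{HM} K. Huang and H.-F. Meng, Phys. Rev. Lett. \textbf{69}, 644 (1992).
\bibitem{GPS} S. Giorgini, L. Pitaevskii, and S. Stringari, Phys. Rev. B \textbf{49}, 12938 (1994).
\bibitem{Mueller} C. A. M\"uller, arXiv:2602.21380.
\bibitem{NPG} P. Navez, A. Pelster, and R. Graham, Appl. Phys. B \textbf{86}, 395 (2007), arXiv:cond-mat/0607546.
\bibitem{Yukalov} V. I. Yukalov, E. P. Yukalova, K. V. Krutitsky, and R. Graham, Phys. Rev. A \textbf{76}, 053623 (2007).
\bibitem{Falco} G. M. Falco, T. Nattermann, and V. L. Pokrovsky, Phys. Rev. B \textbf{80}, 104515 (2009).
\bibitem{AKN} G. E. Astrakharchik, K. V. Krutitsky, and P. Navez, Phys. Rev. A \textbf{87}, 061601 (2013).
\bibitem{Geier} K. T. Geier, J. Maki, A. Biella, F. Dalfovo, S. Giorgini, and S. Stringari, Phys. Rev. Research \textbf{7}, 013187 (2025).
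\bibitem{KMSY} M. K\"onenberg, T. Moser, R. Seiringer, and J. Yngvason, New J. Phys. \textbf{17}, 013022 (2015).
\bibitem{Leggett} A. J. Leggett, Phys. Rev. Lett. \textbf{25}, 1543 (1970); J. Stat. Phys. \textbf{93}, 927 (1998).
\bibitem{Perez} D. P\'erez-Cruz, G. E. Astrakharchik, and P. Massignan, Phys. Rev. A \textbf{111}, L011302 (2025); arXiv:2603.29603.
\bibitem{Saslow} W. M. Saslow, Phys. Rev. Lett. \textbf{36}, 1151 (1976).
\bibitem{HS} Z. Hashin and S. Shtrikman, J. Appl. Phys. \textbf{33}, 3125 (1962).
\bibitem{Nesi} V. Nesi, Proc. Roy. Soc. Edinburgh A \textbf{125}, 1219 (1995).
\bibitem{BMN} M. Briane, G. W. Milton, and V. Nesi, Arch. Ration. Mech. Anal. \textbf{173}, 133 (2004).
\bibitem{Silvestre} L. Silvestre, arXiv:1010.2278.
\bibitem{CG} A. Cherkaev and L. Gibiansky, arXiv:2611.29235.
\bibitem{Campanato} S. Campanato, Ann. Mat. Pura Appl. \textbf{167}, 243 (1994).
\bibitem{BK} H. Brezis and D. Kinderlehrer, Indiana Univ. Math. J. \textbf{23}, 831 (1974). For a related combination of a convex and a concave equation, see X. Cabr\'e and L. A. Caffarelli, J. Math. Pures Appl. \textbf{82}, 573 (2003).
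\bibitem{Laminates} L. V. Gibiansky and O. Sigmund, J. Mech. Phys. Solids \textbf{48}, 461 (2000); A. Cherkaev, Mech. Mater. \textbf{41}, 411 (2009).
\bibitem{GR} L. Gennaioli and F. Rindler, arXiv:2608.20899.
\bibitem{Allaire} G. Allaire, \emph{Shape Optimization by the Homogenization Method} (Springer, New York, 2002), Chap.~1 (periodic homogenization and locality of $H$-convergence).
\end{thebibliography}
\end{document}
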